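\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Sharp dissipation thresholds for the abelian sandpile]{Sharp dissipation thresholds for the abelian sandpile via killed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $d\geq2$, how many dissipative sites are needed to give the abelian sandpile on $\Z^d$ a finite mean avalanche size. This answers a question of Redig, Ruszel and Saada, for which a threshold was known only in dimension one. Let $N(R)$ count the dissipative sites within distance $R$ of the origin. For $d\geq3$, the threshold growth of $N(R)$ is $\kappa_dR^{d-2}\big(1+\frac{d+2}{2d\log R}\big)$, with an explicit constant $\kappa_d$. For $d=2$, it is $2\log^2R-2\log R\log\log R$. Below the threshold the sandpile is critical however the sites are arranged. We also find the sharp rate at which the gaps between dissipative sites may grow, and we show that for independent random sites the growth exponent of avalanches varies continuously. The proofs estimate the Green function of a killed random walk, from above by Hardy inequalities and from below by flows.
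\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Abelian sandpile, dissipation, self-organised criticality, random walk among traps, Hardy inequality, covering density.

\medskip
\noindent\textbf{AMS Subject classifications.} 60K35, 82C22, 60G50, 31C20.

\tableofcontents

\section{Introduction}

The abelian sandpile \cite{BTW,Dhar} is the standard lattice model of self-organised criticality. Grains are added one at a time, and a site holding too many of them topples and passes grains to its neighbours. In the stationary state, the avalanche caused by a single grain has a mean size which diverges with the size of the system, although no parameter has been tuned. This behaviour depends on the conservation of mass. If every toppling destroys a grain, then the model is no longer critical \cite{TK,MRS}, and criticality returns as the dissipation tends to zero \cite{JRS}.

Between these two extremes lies the case in which grains are destroyed only on a subset $D$ of the lattice. Redig, Ruszel and Saada \cite{RRS} asked how much dissipation is needed before criticality is lost, in the sense that the mean avalanche size becomes finite. They showed that this amounts to asking when a random walk with soft traps on $D$ has finite mean lifetime; see also \cite{VD}. They gave examples and sufficient conditions, for instance that all sites lie within bounded distance of $D$.

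The transition has so far been located only in dimension one. There, Redig, Saada and van Tol \cite{RSvT} considered traps whose successive gaps obey $|I_{j+1}|=c|I_j|^2$, and proved that the model is non-critical for $c<1$ and critical for $c>1$. Rezzouk \cite{Rez} studied the one-dimensional transition by another method. On the line, the walk can only pass from a trap to an adjacent one, and this structure is absent for $d\geq2$. Sparse traps in higher dimensions are treated in \cite{HMV,PV,CO}, where the main question is whether trapping is certain. We are not aware of a threshold for the mean lifetime in any dimension $d\geq2$.

Here we find the threshold for all $d\geq2$. Let $N(R)$ be the number of sites of $D$ within distance $R$ of the origin. The slowest growth of $N(R)$ that can destroy criticality is
\[
 2\log^2R-2\log R\log\log R\quad(d=2),\qquad
 \kappa_dR^{d-2}\Big(1+\frac{d+2}{2d\log R}\Big)\quad(d\geq3).
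\]
In both expressions the constants of the first and of the second term are sharp. For the model of \cite{RRS} on $\Z^3$ one has $\kappa_3\approx94.45$. We also obtain the counterpart of the gap theorem of \cite{RSvT}. The critical size of the gaps at distance $r$ from the origin is a constant times $r/\sqrt{\log r}$ for $d=2$ and a constant times $r^{2/d}$ for $d\geq3$, and the constant is determined by the thinnest covering of $\R^d$ by equal balls. Finally, for independent random sites with a direction-dependent density, the transition is governed by an eigenvalue on the sphere. The precise statements are Theorems \ref{thm:number}, \ref{thm:gaps} and \ref{thm:random}.

The starting point of the proofs is Dhar's formula, which identifies toppling probabilities with the Green function of the killed walk. As in the theory of perforated domains \cite{Kac,RT}, many small traps act like a potential equal to their capacity per unit volume, and the borderline potential is $2d/|x|^2$. For the upper bounds we turn this picture into a Hardy inequality, using Neumann boxes in the manner of Dyson \cite{Dyson} and Lieb and Yngvason \cite{LY}, and then apply Agmon's method \cite{Agmon}. The lower bounds must hold for sets that have no density at all. We obtain them by testing a logarithmic energy estimate, of the type introduced by Moser \cite{Moser}, against a unit flow.

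Section \ref{sec:main} describes the model and contains the three theorems. In Section \ref{sec:prelim} we recall some estimates for the free walk and pass from avalanches to the Green function. Section \ref{sec:killed} provides three general estimates for the killed walk. They are applied in Section \ref{sec:upper} to prove non-criticality and in Section \ref{sec:lower} to prove criticality. Section \ref{sec:conclusion} lists what is left open.

\section{Setting and Main Results}\label{sec:main}

Fix $d\geq2$, an integer $a\geq1$ and a non-empty set $D\subset\Z^d$. Its elements are called dissipative sites, or traps. Put
\begin{equation}
 \Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad H=-\Delta+a\one_D,
\end{equation}
and let $H_n$ be the restriction of the matrix $H$ to $V_n=[-n,n]^d\cap\Z^d$.

A configuration $\eta:V_n\to\{0,1,2,\dots\}$ is stable if $\eta(x)<H(x,x)$ for all $x$. A site with $\eta(x)\geq H(x,x)$ may topple, which replaces $\eta$ by $\eta-H_n(x,\cdot)$. Thus a toppling sends one grain to each neighbour, and destroys $a$ further grains if $x\in D$. The model of \cite{RRS} is the case $a=1$. Adding a grain at a uniformly chosen site and toppling until the configuration is stable defines a Markov chain, whose stationary law we call $\mu_n$. The avalanche $\Av_n(x)$ is the set of sites which topple when a grain is added at $x$ to a sample of $\mu_n$.

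\begin{definition}[{\cite[Definition 4.1]{RRS}}]
The set $D$ is \emph{non-critical} if
\[
 \limsup_{n\to\infty}\E|\Av_n(x)|<\infty\qquad\text{for all }x\in\Z^d,
\]
and \emph{critical} otherwise.
\end{definition}

We write $B_R=\{x\in\Z^d:|x|<R\}$, $N(R)=|D\cap B_R|$ and $\hat x=x/|x|$, and we let $\omega$ be the area of the unit sphere $\mathbb S^{d-1}$. For $d\geq3$, let
\[
 g=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\mathrm d\xi}{\sum_{i}(2-2\cos\xi_i)}
\]
be the diagonal value of the Green function of $-\Delta$. For $r\geq2$ define
\begin{equation}\label{eq:sh}
 s(r)=\begin{cases}2\pi/\log r,&d=2,\\ (a^{-1}+g)^{-1},&d\geq3,\end{cases}
 \qquad h(r)=\big(s(r)r^2\big)^{1/d}.
\end{equation}
The quantity $s(r)$ will be the effective strength of a trap at distance $r$ from the origin, and $h(r)$ the order of the spacing between traps at the transition.

We begin with the amount of dissipation needed to destroy criticality.

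\begin{theorem}[Number of traps]\label{thm:number}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $d\geq3$ and $\kappa_d=\frac{2d\,\omega}{d-2}(a^{-1}+g)$. Consider the condition
\begin{equation}\label{eq:count3}
 N(R)\leq\kappa_dR^{d-2}\Big(1+\frac{\beta}{\log R}\Big)\qquad\text{for all large }R.
\end{equation}
If $\beta\leq\frac{d+2}{2d}$, then every $D$ satisfying \eqref{eq:count3} is critical. If $\beta>\frac{d+2}{2d}$, then some $D$ satisfying \eqref{eq:count3} is non-critical.
\item Let $d=2$. Consider the condition
\begin{equation}\label{eq:count2}
 N(R)\leq2\log^2R-\beta\log R\log\log R\qquad\text{for all large }R.
\end{equation}
If $\beta>2$, then every $D$ satisfying \eqref{eq:count2} is critical. If $\beta<2$, then some $D$ satisfying \eqref{eq:count2} is non-critical.
\end{enumerate}
\end{theorem}

Note that the planar threshold does not depend on $a$.

\begin{remark}
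Above the threshold, the arrangement of the traps matters. A coordinate hyperplane has $N(R)$ of order $R^{d-1}$, but a walk started outside it needs infinite mean time to reach it. It is therefore critical, by Lemma \ref{lem:dhar} below.
\end{remark}

A condition which forces non-criticality must thus exclude large empty regions. Let $\mathcal N(L)$ be the least number of closed unit balls that cover $[0,L]^d$. Since $\mathcal N(L')\leq\lceil L'/L\rceil^d\mathcal N(L)$, we may define
\begin{equation}\label{eq:theta}
 \theta_d=\lim_{L\to\infty}L^{-d}\mathcal N(L)=\inf_{L>0}L^{-d}\mathcal N(L).
\end{equation}
This is the number of centres per unit volume in a thinnest covering of $\R^d$.

\begin{theorem}[Gaps]\label{thm:gaps}
Let $c_d=(\theta_d/(2d))^{1/d}$ and $c>0$. Consider the condition
\begin{equation}\label{eq:gap}
 \limsup_{|x|\to\infty}\frac{\dist(x,D)}{h(|x|)}\leq c.
\end{equation}
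If $c<c_d$, then every $D$ satisfying \eqref{eq:gap} is non-critical. If $c>c_d$, then some $D$ satisfying \eqref{eq:gap} is critical.
\end{theorem}

Kershner \cite{Ker} proved that $\theta_2=2/\sqrt{27}$. In the plane, the critical gap is therefore $c_2h(r)=r\,(\pi/(\sqrt{27}\log r))^{1/2}$.

The last theorem describes both sides of the transition for random sets. Let $m$ be a smooth positive function on $\mathbb S^{d-1}$, and let $\lambda$ be the lowest eigenvalue of $-\Delta_{\mathbb S}+m$, where $\Delta_{\mathbb S}$ is the spherical Laplacian. If $m$ is constant, then $\lambda=m$. Let $\gamma$ be the positive root of
\begin{equation}
 \gamma(\gamma+d-2)=\lambda.
\end{equation}

\begin{theorem}[Random traps]\label{thm:random}
Let $b\in\R$. Suppose that the sites belong to $D$ independently, with probabilities
\begin{equation}\label{eq:px}
 p_x=\frac{m(\hat x)+b/\log|x|}{s(|x|)\,|x|^2}\qquad\text{for all large }|x|.
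\end{equation}
Then the following statements hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item For every $z\in D$, as $R\to\infty$,
\[
 \lim_{n\to\infty}\E|\Av_n(z)\cap B_R|=R^{\max\{2-\gamma,0\}+o(1)},
\]
where the expectation is taken with $D$ fixed.
\item The set $D$ is critical if $\lambda<2d$ and non-critical if $\lambda>2d$.
\item If $d\geq3$ and $\lambda=2d$, then $D$ is non-critical if and only if $b>d+2$.
\end{enumerate}
\end{theorem}

In the proofs we use the abbreviation
\begin{equation}\label{eq:k}
 k=\frac{d-2}2,\qquad\text{so that}\qquad k^2+2d=(k+2)^2,\qquad\gamma=\sqrt{k^2+\lambda}-k.
\end{equation}
The letter $C$ denotes positive constants which may change from line to line. They may depend on the fixed data, but not on the scale under consideration or on $n$. We write $A\asymp B$ if $C^{-1}B\leq A\leq CB$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The quadratic form}
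Sums over $xy$ run over unordered nearest-neighbour edges. We set
\[
 \cE(f,v)=\sum_{xy}\big(f(x)-f(y)\big)\big(v(x)-v(y)\big),\qquad Q(f)=\cE(f)+a\sum_{z\in D}f(z)^2,
\]
where $\cE(f)=\cE(f,f)$. For a box $\Lambda$, the forms $\cE_\Lambda$ and $Q_\Lambda$ are obtained by keeping only the edges and traps inside $\Lambda$. The following identity is the usual ground state representation.

\begin{lemma}\label{lem:identity}
If one of the functions $f,w:\Z^d\to\R$ has finite support, then
\begin{equation}\label{eq:identity}
 Q(fw)=\sum_{xy}f(x)f(y)\big(w(x)-w(y)\big)^2+\sum_xw(x)^2f(x)\,Hf(x).
\end{equation}
\end{lemma}
\begin{proof}
Writing arguments as subscripts, we have on every edge
\[
 (f_xw_x-f_yw_y)^2=f_xf_y(w_x-w_y)^2+(f_x-f_y)(f_xw_x^2-f_yw_y^2).
\]
Add these identities and sum the last term by parts.
\end{proof}

Let $\langle\cdot\rangle$ denote the average over $\mathbb S^{d-1}$. To a smooth positive function $Y$ on the sphere with $\langle Y^2\rangle=1$ we associate
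\begin{equation}\label{eq:psi}
 \psi(x)=|x|^{-k}Y(\hat x)\quad(x\neq0),\qquad\psi(0)=1.
\end{equation}
By Taylor's formula,
\begin{equation}\label{eq:lappsi}
 -\Delta\psi(x)=|x|^{-k-2}\big(k^2Y-\Delta_{\mathbb S}Y\big)(\hat x)+O(|x|^{-k-3}).
\end{equation}
For a smooth function $\Phi$ on the sphere, comparison with an integral gives
\begin{equation}\label{eq:sums}
\begin{aligned}
 \sum_{2\leq|x|\leq R}\frac{\Phi(\hat x)}{|x|^d}&=\omega\langle\Phi\rangle\log R+O(1),\\
 \sum_{2\leq|x|\leq R}\frac{\Phi(\hat x)}{|x|^d\log|x|}&=\omega\langle\Phi\rangle\log\log R+O(1).
\end{aligned}
\end{equation}

\subsection{Estimates for the free walk}
Let $\Gamma_r$ be the solution of $-\Delta\Gamma_r=\one_{\{0\}}$ in $B_r$ which vanishes outside $B_r$, and put $g_r=\Gamma_r(0)$. Thus $\Gamma_r(x)$ is the mean time that the walk with generator $\Delta$, started at $0$, spends at $x$ before it leaves $B_r$. On the whole lattice,
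\[
 -\Delta\Gamma_r=\one_{\{0\}}-\mathsf h_r,
\]
where the exit distribution $\mathsf h_r$ is supported in $\{r\leq|x|<r+1\}$. The quantity $g_r$ is non-decreasing in $r$.

\begin{lemma}[Green function of a ball]\label{lem:free}
The following hold for $r\geq2$.
\begin{enumerate}[label=(\alph*)]
\item $0\leq\Gamma_r\leq g_r$, $\cE(\Gamma_r)=g_r$ and $\sum_x\Gamma_r(x)\leq Cr^2$.
\item $\mathsf h_r(x)\leq Cr^{1-d}$ for all $x$.
\item If $d\geq3$, then $0\leq g-g_r\leq Cr^{2-d}$.
\item If $d=2$, then $\Gamma_r(x)=\frac1{2\pi}\log\frac r{1+|x|}+O(1)$ uniformly in $x\in B_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three claims in (a) follow from the maximum principle, from summation by parts, and from optional stopping of $|X_t|^2-2dt$, where $X$ is the walk. Parts (b)--(d) are standard; see \cite[Sections 1.5--1.7]{Lawler}, where the Green function is $2d$ times ours.
\end{proof}

\subsection{From avalanches to the Green function}
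Let $G_n=H_n^{-1}$, extended by zero outside $V_n$. Consider the walk with generator $\Delta$, killed at rate $a$ while it is in $D$. Then $G_n(x,y)$ is the mean time that this walk, started at $x$, spends at $y$ before it is killed or leaves $V_n$. Hence $G_n$ increases to a strictly positive limit $G$, and $\sum_yG(x,y)$ is the mean lifetime of the walk.

Dhar's formula \cite{Dhar} states that $G_n(x,y)$ is also the expected number of topplings at $y$ when a grain is added at $x$ to a sample of $\mu_n$. The resulting criterion is essentially \cite[Theorem 4.1]{RRS}. We include the short proof.

\begin{lemma}\label{lem:dhar}
Let $z\in D$. Then $\mu_n(y\in\Av_n(z))=G_n(z,y)$ whenever $z,y\in V_n$. Moreover,
\begin{equation}\label{eq:compare}
 G(x,y)\leq(2d+a)^{\|x-z\|_1}G(z,y)\qquad\text{for all }x,y\in\Z^d,
\end{equation}
and $D$ is non-critical if and only if $\sum_yG(z,y)<\infty$.
\end{lemma}
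\begin{proof}
Add a grain at $z$ to a stable configuration, and suppose that $y$ is the first site to topple twice. Up to that moment it has received at most $2d+\one_{\{y=z\}}\leq H(y,y)$ grains, and it started with fewer than $H(y,y)$. This is not enough for two topplings. So every site topples at most once, and Dhar's formula gives the first claim.

If $x\in V_n$ and $x'\sim x$, then $HG_n(\cdot,y)(x)\geq0$ implies $G_n(x',y)\leq(2d+a)G_n(x,y)$. Iterating along a path and letting $n\to\infty$ proves \eqref{eq:compare}. Finally, $\E|\Av_n(x)|\leq\sum_yG_n(x,y)$, with equality for $x=z$. Together with \eqref{eq:compare}, this yields the criterion.
\end{proof}

From now on we fix $z_0\in D$ and write
\[
 u=G(z_0,\cdot).
\]
Then $0<u\leq1$ and $Hu=\one_{\{z_0\}}\geq0$. We have to decide whether $u$ is summable. The limit in Theorem \ref{thm:random}(a), for $z=z_0$, equals $\sum_{x\in B_R}u(x)$.

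\section{The Killed Random Walk}\label{sec:killed}

This section contains the estimates that do not depend on the large-scale geometry of $D$. The first two bound $u$ from above and from below in terms of the form $Q$. The third measures the contribution of the traps in one box to $Q$.

\subsection{From Hardy inequalities to decay}
We say that the \emph{Hardy inequality holds with weight $W$} if there is an $R_*$ such that
\begin{equation}\label{eq:hardy}
 Q(\varphi)\geq\sum_{|x|\geq R_*}\frac{W(x)}{|x|^2}\varphi(x)^2
\end{equation}
for all finitely supported $\varphi$ which vanish on $B_{R_*}$.

\begin{lemma}[Agmon estimate]\label{lem:agmon}
Suppose that the Hardy inequality holds with weight $W$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha>0$ and $\liminf_{|x|\to\infty}W(x)>\alpha^2$, then $\sum_{B_R}u\leq R^{\max\{k+2-\alpha,0\}+o(1)}$.
\item If $b>d+2$ and $W(x)\geq(k+2)^2+b/\log|x|$ for all large $|x|$, then $D$ is non-critical.
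\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha>0$, $\sigma\geq0$, and let $R_1>\max\{R_*,|z_0|,3\}$ be large. Put $F(x)=|x|^\alpha(\log|x|)^\sigma$ for $|x|\geq R_1$ and $F=0$ on $B_{R_1}$. Let $u_n=G_n(z_0,\cdot)$. The function $F^2u_nHu_n$ vanishes identically, so \eqref{eq:identity} gives
\[
 Q(u_nF)=\sum_{xy}u_n(x)u_n(y)\big(F(x)-F(y)\big)^2\leq\sum_xu_n(x)^2\,\frac12\sum_{y\sim x}\big(F(x)-F(y)\big)^2.
\]
For $|x|\geq R_1+1$, Taylor's formula yields
\[
 \frac12\sum_{y\sim x}\big(F(x)-F(y)\big)^2\leq\frac{F(x)^2}{|x|^2}\Big[\Big(\alpha+\frac\sigma{\log|x|}\Big)^2+\frac C{|x|}\Big].
\]
The remaining sites contribute at most a constant $C(R_1)$, because $u_n\leq1$. Combining this with \eqref{eq:hardy}, we find
\begin{equation}\label{eq:agmon}
 \sum_{|x|\geq R_1+1}\Big[W(x)-\Big(\alpha+\frac\sigma{\log|x|}\Big)^2-\frac C{|x|}\Big]\frac{F(x)^2u_n(x)^2}{|x|^2}\leq C(R_1).
\end{equation}
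In both cases below the bracket is positive if $R_1$ is large, so we may let $n\to\infty$ by monotone convergence.

(a) Take $\sigma=0$. Then \eqref{eq:agmon} gives $\sum_{x\neq0}|x|^{2\alpha-2}u(x)^2<\infty$. By the Cauchy--Schwarz inequality, $\sum_{B_R}u\leq C(\sum_{B_R}(1+|x|)^{2-2\alpha})^{1/2}$. The claim follows, since $d+2=2(k+2)$.

(b) Take $\alpha=k+2$ and $1<\sigma<b/(d+2)$. The bracket is at least $(b-(d+2)\sigma-o(1))/\log|x|$. Hence
\[
 \sum_{|x|\geq2}|x|^d(\log|x|)^{2\sigma-1}u(x)^2<\infty.
\]
Since $\sum_{|x|\geq2}|x|^{-d}(\log|x|)^{1-2\sigma}<\infty$, the Cauchy--Schwarz inequality shows that $u$ is summable.
\end{proof}

\subsection{From flows to lower bounds}
Let $\nu$ be a finitely supported probability measure on $\Z^d$. A \emph{unit flow from $0$ to $\nu$} is a finitely supported antisymmetric function $J$ on directed edges such that $\sum_{y\sim x}J(x,y)=\one_{\{0\}}(x)-\nu(x)$ for all $x$.

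\begin{lemma}[Flow bound]\label{lem:flow}
Let $J$ be a unit flow from $0$ to $\nu$. Let $\varphi\geq0$ be finitely supported, and positive at $0$, on the support of $\nu$ and at the endpoints of all edges with $J\neq0$. Then
\begin{equation}\label{eq:flow}
 \sum_x\nu(x)\frac{u(x)}{\varphi(x)}\geq\frac{u(0)}{\varphi(0)}\exp\Big(-\sqrt{Q(\varphi)\,\mathcal R}\Big),\qquad\text{where}\quad\mathcal R=\sum_{xy:\,J\neq0}\frac{J(x,y)^2}{\varphi(x)\varphi(y)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $v=\log(u/\varphi)$ where $\varphi>0$. On an edge with $\varphi(x)\varphi(y)>0$,
\begin{align*}
 u(x)u(y)\Big(\frac{\varphi(x)}{u(x)}-\frac{\varphi(y)}{u(y)}\Big)^2
 &=\varphi(x)\varphi(y)\big(2\cosh(v(x)-v(y))-2\big)\\
 &\geq\varphi(x)\varphi(y)\big(v(x)-v(y)\big)^2.
\end{align*}
Apply \eqref{eq:identity} with $f=u$ and $w=\varphi/u$. As $Hu\geq0$, the sum of the left-hand sides over these edges is at most $Q(\varphi)$. Summation by parts and the Cauchy--Schwarz inequality now give
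\[
 v(0)-\sum_x\nu(x)v(x)=\sum_{xy:\,J\neq0}J(x,y)\big(v(x)-v(y)\big)\leq\sqrt{Q(\varphi)\mathcal R}.
\]
We conclude by Jensen's inequality, $\sum\nu e^v\geq\exp(\sum\nu v)$.
\end{proof}

\subsection{Killing in a box}
Recall the Poincar\'e inequality: if $\Lambda$ is a box with side lengths at most $\ell$ and $\bar v$ is the mean of $v$ on $\Lambda$, then $\sum_\Lambda(v-\bar v)^2\leq C\ell^2\cE_\Lambda(v)$.

\begin{lemma}[Box estimate]\label{lem:box}
Let $\Lambda\subset\Z^d$ be a box with side lengths at most $\ell$, and let $\nu$ be a probability measure on $\Lambda$ with $\nu\leq K/|\Lambda|$. Let $\varrho\geq8$, and let $z_1,\dots,z_q\in D$, $q\geq1$, be such that the balls $z_i+B_\varrho$ are disjoint and contained in $\Lambda$. Then, for all $v:\Lambda\to\R$,
\begin{equation}\label{eq:box}
 \sum_{x\in\Lambda}\nu(x)v(x)^2\leq\frac1q\Big(\frac1a+g_\varrho+CK\frac{\ell^2}{\varrho^d}\Big)Q_\Lambda(v),
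\end{equation}
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Define
\[
 \Gamma(x)=\frac1q\sum_{i=1}^q\frac4\varrho\int_{\varrho/4}^{\varrho/2}\Gamma_r(x-z_i)\,\mathrm dr.
\]
Then $-\Delta\Gamma=\nu_0-\nu_1$, where $\nu_0$ is uniform on $\{z_1,\dots,z_q\}$ and $\nu_1$ is the corresponding average of exit distributions. The $i$th summand varies only on edges inside $z_i+B_\varrho$. Hence, by Lemma \ref{lem:free}(a) and the convexity of $\cE$,
\[
 \cE_\Lambda(\Gamma,v)=\sum(\nu_0-\nu_1)v,\qquad\cE_\Lambda(\Gamma)\leq\frac{g_\varrho}q,\qquad\sum\Gamma\leq C\varrho^2\leq C\ell^2.
\]
A given site is charged by $\mathsf h_r(\cdot-z_i)$ for at most one $i$, and only for $r$ in an interval of length one. By Lemma \ref{lem:free}(b) and $q\varrho^d\leq C|\Lambda|$, both $\nu_1$ and $\nu$ are therefore bounded by $\tau=CK/(q\varrho^d)$.

Since $\nu-\nu_1$ has total mass zero, there is a function $U$ on $\Lambda$ with $\cE_\Lambda(U,v)=\sum(\nu-\nu_1)v$ for all $v$. The Poincar\'e inequality gives $\cE_\Lambda(U)\leq C\ell^2\sum(\nu-\nu_1)^2\leq C\ell^2\tau$. Consequently,
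\[
 \cE_\Lambda(U-\Gamma)=\cE_\Lambda(U)+\cE_\Lambda(\Gamma)+2\sum(\nu_1-\nu)\Gamma\leq\frac{g_\varrho}q+C\ell^2\tau.
\]
Now $\sum\nu v=q^{-1}\sum_iv(z_i)+\cE_\Lambda(U-\Gamma,v)$, so the Cauchy--Schwarz inequality yields
\[
 \Big(\sum\nu v\Big)^2\leq\Big(\frac1{aq}+\frac{g_\varrho}q+C\ell^2\tau\Big)Q_\Lambda(v).
\]
The variance of $v$ under $\nu$ is at most $\sum\nu(v-\bar v)^2\leq C\ell^2\tau\,\cE_\Lambda(v)$. Adding these two bounds proves \eqref{eq:box}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now prove all assertions of non-criticality, together with the upper bound in Theorem \ref{thm:random}(a). Each proof has the same four steps.
\begin{enumerate}[label=\arabic*.]
\item Divide the lattice into boxes which are small compared with their distance from the origin.
\item Find enough well separated traps in every box.
\item Add up the estimates of Lemma \ref{lem:box} to obtain a Hardy inequality.
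\item Apply Lemma \ref{lem:agmon}.
\end{enumerate}

We start with steps 1 and 3. For large $j$, put
\[
 s_j=s(2^j),\quad h_j=h(2^j),\quad P_j=2^j/h_j,\quad\eps_j=P_j^{-1/(4d)},\quad\varrho_j=\eps_j^2h_j.
\]
We have $P_j\asymp\sqrt j$ for $d=2$ and $P_j\asymp2^{j(1-2/d)}$ for $d\geq3$. In particular $\varrho_j\to\infty$ and $\eps_j\to0$, and the latter convergence is geometric for $d\geq3$. Let $\ell_j$ be a power of two with $\ell_j\asymp2^jP_j^{-1/2}=h_jP_j^{1/2}$. Divide the shell
\[
 \Sigma_j=\big([-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d\big)\cap\Z^d
\]
into cubes of side $\ell_j$, which we call \emph{blocks}. In each block $\Lambda\subset\Sigma_j$ fix a site $x_\Lambda$. Let $q(\Lambda)$ be the largest number of traps $z$ for which the balls $z+B_{\varrho_j}$ are disjoint and contained in $\Lambda$.

\begin{proposition}[Hardy inequality]\label{prop:hardy}
Let $m$ and $\lambda$ be as in Section \ref{sec:main}, and let $e(x)\to0$ as $|x|\to\infty$. Suppose that for all large $j$, all blocks $\Lambda\subset\Sigma_j$ and all $x\in\Lambda$,
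\begin{equation}\label{eq:density}
 \frac{s_j\,q(\Lambda)}{|\Lambda|}\geq\frac{m(\hat x)+e(x)}{|x|^2}.
\end{equation}
Then the Hardy inequality holds with weight $W(x)=k^2+\lambda+e(x)-C\eps_j$ for $x\in\Sigma_j$.
\end{proposition}
\begin{proof}
Let $Y$ be the positive normalised eigenfunction belonging to $\lambda$, and let $\psi$ be given by \eqref{eq:psi}. Let $\varphi=\psi v$ be finitely supported and vanish on a large ball. By \eqref{eq:identity} and \eqref{eq:lappsi},
\begin{equation}\label{eq:transform}
\begin{aligned}
 Q(\varphi)={}&\sum_{xy}\psi(x)\psi(y)\big(v(x)-v(y)\big)^2+a\sum_{z\in D}\psi(z)^2v(z)^2\\
 &+\sum_{x\neq0}\frac{k^2+\lambda-m(\hat x)+O(|x|^{-1})}{|x|^2}\varphi(x)^2.
\end{aligned}
\end{equation}
Discarding the edges between different blocks, we see that the first line on the right is at least $\sum_\Lambda(\min_\Lambda\psi)^2Q_\Lambda(v)$.

Let $\Lambda\subset\Sigma_j$ be a block. Lemma \ref{lem:free}(c),(d) gives $a^{-1}+g_{\varrho_j}\leq(1+C\eps_j)/s_j$. Since $h_j^d=s_j4^j$, we also have
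\[
 \ell_j^2\varrho_j^{-d}\asymp P_j^{-1}\eps_j^{-2d}/s_j=P_j^{-1/2}/s_j\leq\eps_j/s_j.
\]
Lemma \ref{lem:box}, with $\nu$ uniform, therefore shows that
\[
 Q_\Lambda(v)\geq(1-C\eps_j)\frac{s_jq(\Lambda)}{|\Lambda|}\sum_{x\in\Lambda}v(x)^2.
\]
On $\Lambda$, the function $\psi$ varies by a factor $1+O(\ell_j2^{-j})=1+O(\eps_j)$. By \eqref{eq:density},
\[
 (\min_\Lambda\psi)^2Q_\Lambda(v)\geq\sum_{x\in\Lambda}\frac{m(\hat x)+e(x)-C\eps_j}{|x|^2}\varphi(x)^2.
\]
Inserting this into \eqref{eq:transform} completes the proof.
\end{proof}

\subsection{Random traps}

\begin{lemma}\label{lem:packing}
In the setting of Theorem \ref{thm:random}, condition \eqref{eq:density} holds almost surely, with $e(x)=b/\log|x|-C\eps_j$ for $x\in\Sigma_j$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\Sigma_j$ be a block and $p=p_{x_\Lambda}\asymp h_j^{-d}$. Then $p_x=(1+O(\eps_j))p$ on $\Lambda$, and $p|\Lambda|\asymp P_j^{d/2}$. Divide $\Lambda$ into cubic cells whose side is a power of two comparable to $\eps_jh_j$. Call a cell \emph{occupied} if it contains the ball $z+B_{\varrho_j}$ for some trap $z$. Different cells are occupied independently, and $q(\Lambda)$ is at least the number of occupied cells.

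All but a fraction $O(\eps_j)$ of the sites $z$ of a cell have $z+B_{\varrho_j}$ inside the cell, and the expected number of traps in a cell is $O(\eps_j^d)$. By inclusion and exclusion, the expected number of occupied cells is at least $(1-C\eps_j)p|\Lambda|$. Chernoff's bound gives
\[
 \mathbb P\big(q(\Lambda)<(1-\eps_j)(1-C\eps_j)p|\Lambda|\big)\leq\exp\big(-\eps_j^2P_j^{d/2}/C\big)\leq\exp\big(-P_j^{1/2}/C\big).
\]
There are $O(P_j^{d/2})$ blocks in $\Sigma_j$, and $P_j\geq\sqrt j/C$. So these probabilities are summable over all blocks. The claim follows from the Borel--Cantelli lemma and \eqref{eq:px}, because $s(|x|)=(1+O(\eps_j))s_j$ on $\Sigma_j$.
\end{proof}

\subsubsection*{Proof of the upper bounds in Theorem \ref{thm:random}}
By Lemma \ref{lem:packing} and Proposition \ref{prop:hardy}, the Hardy inequality holds almost surely with weight $k^2+\lambda+b/\log|x|-C\eps_j$. Letting $\alpha$ increase to $\sqrt{k^2+\lambda}=k+\gamma$ in Lemma \ref{lem:agmon}(a) gives the upper bound in part (a). If $\lambda>2d$, then Lemma \ref{lem:agmon}(b) applies by \eqref{eq:k}, and $D$ is non-critical. If $d\geq3$, then $\eps_j=o(1/\log|x|)$ on $\Sigma_j$. In that case Lemma \ref{lem:agmon}(b) also applies when $\lambda=2d$ and $b>d+2$, after a slight decrease of $b$.\qed

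\subsection{Gaps}

\subsubsection*{Proof of Theorem \ref{thm:gaps} for $c<c_d$}
Let $\Lambda\subset\Sigma_j$ be a block. By \eqref{eq:gap}, there is a number $r=(c+o(1))h(|x_\Lambda|)$ such that every point of the convex hull of $\Lambda$ lies within distance $r$ of $D$. Here and below, $o(1)$ refers to $j\to\infty$ and is uniform in $\Lambda$. Call a trap $z$ admissible if $z+B_{\varrho_j}\subset\Lambda$. Let $\Lambda'\subset\R^d$ be the cube concentric with $\Lambda$ of side $\ell_j-2r-2\varrho_j-2$. Every point of $\Lambda'$ lies within distance $r$ of an admissible trap.

Choose $q(\Lambda)$ admissible traps with disjoint balls. By maximality, every admissible trap is within distance $2\varrho_j$ of a chosen one. So the balls of radius $r+2\varrho_j$ about the chosen traps cover $\Lambda'$. Since $\varrho_j=o(r)$ and $r=o(\ell_j)$, it follows from \eqref{eq:theta} that
\[
 q(\Lambda)\geq\theta_d\Big(\frac{\ell_j-2r-2\varrho_j-2}{r+2\varrho_j}\Big)^d=\big(\theta_dc^{-d}+o(1)\big)\frac{|\Lambda|}{s_j|x_\Lambda|^2}.
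\]
This is \eqref{eq:density} with the constant function $m=\theta_dc^{-d}>2d$. Proposition \ref{prop:hardy} and Lemma \ref{lem:agmon}(b) show that $D$ is non-critical.\qed

\subsection{Number of traps}

\subsubsection*{Proof of Theorem \ref{thm:number}(a) for $\beta>(d+2)/(2d)$}
Choose $b$ with $d+2<b<2d\beta$, and let $D$ be the random set of Theorem \ref{thm:random} with $m\equiv2d$. We have shown that $D$ is almost surely non-critical. Summing \eqref{eq:px} gives
\[
 \E N(R)=\kappa_dR^{d-2}\Big(1+\frac{b+o(1)}{2d\log R}\Big).
\]
For $d\geq3$, the series $\sum_{|x|\geq2}p_x|x|^{4-2d}\log^2|x|$ converges. By Kolmogorov's strong law, $N(R)-\E N(R)=o(R^{d-2}/\log R)$ almost surely. Hence \eqref{eq:count3} holds almost surely.\qed

\medskip
In the plane, the error $\eps_j$ is too large to detect the second term of \eqref{eq:count2}. We use smaller boxes instead, each containing a single trap.

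\subsubsection*{Proof of Theorem \ref{thm:number}(b) for $\beta<2$}
Call $|A|_*=\sum_{x\in A}|x|^{-2}$ the weight of a set $A$, and put $t_j=j\log2-\frac12\log j$. The shell $\Sigma_j$ consists of twelve squares $U$ of side $2^j$, each with $|U|_*\asymp1$. For a constant $C_1$ to be chosen, let
\[
 q_U=\Big\lceil\frac2\pi|U|_*(t_j+C_1)\Big\rceil.
\]
For $j$ large in terms of $C_1$ we have $q_U\asymp j$, with constants independent of $C_1$.

Let $p=\lfloor\sqrt{q_U}\rfloor$ and write $q_U=q_1+\dots+q_p$ with $p\leq q_i\leq p+2$. A row or column of $U$ has weight $O(2^{-j})$. We can therefore cut $U$ into $p$ vertical strips of weights $q_i|U|_*/q_U+O(2^{-j})$, and cut the $i$th strip horizontally into $q_i$ rectangles $\Lambda$ with
\[
 |\Lambda|_*=\frac{|U|_*}{q_U}+O(2^{-j})\leq\frac\pi{2(t_j+C_1)}+O(2^{-j}).
\]
As $|x|^{-2}$ varies by a factor of at most $8$ on $\Sigma_j$, both sides of each rectangle are comparable to $2^j/\sqrt j$. Let $D$ consist of one central site from each rectangle, for all large $j$.

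Apply Lemma \ref{lem:box} with $q=1$, with $\varrho\asymp\ell\asymp2^j/\sqrt j$, and with $\nu$ proportional to $|x|^{-2}$. By Lemma \ref{lem:free}(d),
\[
 \sum_{x\in\Lambda}\frac{v(x)^2}{|x|^2}\leq|\Lambda|_*\,\frac{t_j+C_2}{2\pi}\,Q_\Lambda(v),
\]
where $C_2$ does not depend on $C_1$. Take $C_1=C_2+2$. For large $j$ we obtain
\[
 Q_\Lambda(v)\geq\Big(4+\frac8{t_j+C_2}-O(j2^{-j})\Big)\sum_{x\in\Lambda}\frac{v(x)^2}{|x|^2}\geq\sum_{x\in\Lambda}\Big(4+\frac5{\log|x|}\Big)\frac{v(x)^2}{|x|^2}.
\]
Summing over the rectangles gives the Hardy inequality with weight $4+5/\log|x|$. Since $k=0$ and $5>d+2$, Lemma \ref{lem:agmon}(b) shows that $D$ is non-critical.

Finally, $|\Sigma_j|_*=2\pi\log2+O(2^{-j})$, so $\Sigma_j$ contains $4t_j\log2+O(1)$ traps. Summing over $j\leq\log_2R+O(1)$ yields
\[
 N(R)=2\log^2R-2\log R\log\log R+O(\log R).
\]
Thus \eqref{eq:count2} holds for every $\beta<2$.\qed

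\section{Lower bounds}\label{sec:lower}

All assertions of criticality will follow from one estimate, valid for every set $D$. It is obtained as follows.
\begin{enumerate}[label=\arabic*.]
\item Around each trap, construct a profile whose energy is the strength of that trap.
\item Multiply $\psi$ by the minimum of these profiles. Overlaps do not increase the energy, so the traps need not be separated.
\item Apply Lemma \ref{lem:flow} to this function and to a radial flow.
\end{enumerate}

Fix $R_0$ such that $2\leq h(r)\leq r/2-1$ for $r\geq R_0$. For $|z|\geq R_0$, set
\[
 r_z=h(|z|),\qquad\sigma_z=\big(a^{-1}+g_{r_z}\big)^{-1},\qquad w_z=1-\sigma_z\Gamma_{r_z}(\cdot-z).
\]

\begin{lemma}[Profile of a trap]\label{lem:profile}
We have $\sigma_z/a\leq w_z\leq1$, and
\begin{equation}\label{eq:profile}
 \cE(w_z)+a\,w_z(z)^2=\sigma_z,\qquad\sum_x\big(w_z(x)^{-2}-1\big)\leq C\sigma_zr_z^2.
\end{equation}
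\end{lemma}
\begin{proof}
Write $r=r_z$. By Lemma \ref{lem:free}(a), the minimum of $w_z$ is $w_z(z)=1-\sigma_zg_r=\sigma_z/a$, and $\cE(w_z)+aw_z(z)^2=\sigma_z^2(g_r+a^{-1})=\sigma_z$.

Wherever $w_z$ exceeds a fixed positive constant, we have $w_z^{-2}-1\leq C\sigma_z\Gamma_r(\cdot-z)$, and the sum of the right-hand side is at most $C\sigma_zr^2$. For $d\geq3$ this covers all sites. Let $d=2$, so that $\sigma_z\asymp1/\log r$. If $w_z(x)<1/2$, then $\Gamma_r(x-z)>g_r/2$, and Lemma \ref{lem:free}(d) gives $|x-z|\leq C\sqrt r$. These sites contribute at most $Cr\log^2r\leq C\sigma_zr^2$.
\end{proof}

Let $Y$ and $\psi$ be as in \eqref{eq:psi}, and let $\bar\psi(z)$ be the maximum of $\psi(x)$ over $|x-z|\leq r_z+1$. With $D_R=\{z\in D:R_0\leq|z|\leq3R\}$, define
\[
 S(R)=\frac1\omega\sum_{z\in D_R}\sigma_z\bar\psi(z)^2,\qquad Z(R)=\sum_{z\in D_R}\sigma_zr_z^2|z|^{-d}.
\]
The first sum is the main term and the second is an error term. Indeed, by Lemma \ref{lem:free}(c),(d) and $r_z=o(|z|)$, as $|z|\to\infty$,
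\begin{equation}\label{eq:terms}
\begin{aligned}
 \sigma_z\bar\psi(z)^2&=(1+o(1))\,s(|z|)|z|^{2-d}\,Y(\hat z)^2,\\
 \sigma_zr_z^2|z|^{-d}&=o(1)\,s(|z|)|z|^{2-d}.
\end{aligned}
\end{equation}
For $d\geq3$, both terms $o(1)$ are $O(|z|^{-\delta})$ with $\delta=1-2/d$.

\begin{proposition}[Lower bound on an annulus]\label{prop:lower}
Let $\alpha>0$ and $A_R=\{x\in\Z^d:R/2-\sqrt d\leq|x|\leq R+\sqrt d\}$. For every $D$ and all large $R$,
\begin{equation}\label{eq:lower}
 \sum_{x\in A_R}u(x)\geq\frac{s(R)}C\,R^{k+2-\alpha/2}\exp\Big(-\frac{(k^2+\langle|\nabla Y|^2\rangle)\log R+S(R)}{2\alpha}-CZ(R)\Big).
\end{equation}
In particular, for $Y\equiv1$ and $\alpha=k+2$,
\begin{equation}\label{eq:lower1}
 \sum_{x\in A_R}u(x)\geq\frac{s(R)}C\exp\Big(\frac{2d\log R-S(R)}{d+2}-CZ(R)\Big).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The test function.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Put
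\[
 f(x)=\psi(x)\chi(|x|/R),\qquad w=\min_{z\in D_R}w_z,\qquad\varphi=fw,
\]
where $w=1$ if $D_R$ is empty. Since $w_z(x)=1$ unless $|x-z|\leq|z|/2$, we have $\varphi(0)=1$, and \eqref{eq:profile} gives
\begin{equation}\label{eq:werror}
 \sum_{x\neq0}\frac{1-w(x)^2}{|x|^d}\leq\sum_{x\neq0}\frac{w(x)^{-2}-1}{|x|^d}\leq CZ(R).
\end{equation}
By \eqref{eq:identity},
\[
 Q(\varphi)=\sum_{xy}f(x)f(y)\big(w(x)-w(y)\big)^2+a\sum_{z\in D}f(z)^2w(z)^2-\sum_xw(x)^2f(x)\Delta f(x).
\]
We have $(w(x)-w(y))^2\leq\sum_{z\in D_R}(w_z(x)-w_z(y))^2$, and $w(z)\leq w_z(z)$ for $z\in D_R$. By \eqref{eq:profile}, the first two sums add up to at most $\omega S(R)+C$, where the constant accounts for the traps in $B_{R_0}$. In the third sum, $|f\Delta f|\leq C|x|^{-d}$ for $x\neq0$. By \eqref{eq:werror}, replacing $w^2$ by $1$ changes it by at most $CZ(R)$. From \eqref{eq:lappsi} and \eqref{eq:sums},
\[
 -\sum_xf(x)\Delta f(x)=\omega\big(k^2+\langle|\nabla Y|^2\rangle\big)\log R+O(1).
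\]
Altogether,
\begin{equation}\label{eq:Qbound}
 \omega^{-1}Q(\varphi)\leq\big(k^2+\langle|\nabla Y|^2\rangle\big)\log R+S(R)+C(1+Z(R)).
\end{equation}

\emph{The flow.} Consider the vector field
\[
 \mathbf X(\xi)=\min\big\{1,(2-2|\xi|/R)_+\big\}\,\frac{Y(\hat\xi)^2\,\xi}{\omega|\xi|^d},\qquad\xi\in\R^d\setminus\{0\}.
\]
Its distributional divergence is the unit mass at $0$ minus a probability density, which is bounded by $CR^{-d}$ and supported in $\{R/2\leq|\xi|\leq R\}$. For $x\sim y$, let $J(x,y)$ be the flux of $\mathbf X$ from the unit cube centred at $x$ into the unit cube centred at $y$. By the divergence theorem, $J$ is a unit flow from $0$ to a probability measure $\nu\leq CR^{-d}$ supported in $A_R$. All edges with $J\neq0$ lie in $B_{2R}$, where $\varphi=\psi w>0$. For $x\neq0$,
\[
 |J(x,x\pm e_i)|\leq\frac{Y(\hat x)^2|x_i|}{\omega|x|^d}+\frac C{|x|^d}.
\]
Using $2/(\varphi(x)\varphi(y))\leq\varphi(x)^{-2}+\varphi(y)^{-2}$, we obtain
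\[
 \mathcal R\leq\sum_{x\in B_{2R}}\frac1{2\varphi(x)^2}\sum_{y\sim x}J(x,y)^2\leq C+\sum_{0<|x|<2R}\frac1{w(x)^2}\Big(\frac{Y(\hat x)^2}{\omega^2|x|^d}+\frac C{|x|^{d+1}}\Big).
\]
By \eqref{eq:sums} and \eqref{eq:werror}, it follows that
\begin{equation}\label{eq:Rbound}
 \omega\mathcal R\leq\log R+C(1+Z(R)).
\end{equation}

\emph{Conclusion.} Lemma \ref{lem:profile} gives $w\geq s(R)/C$, so $\nu/\varphi\leq CR^{k-d}/s(R)$ on $A_R$. Since $d-k=k+2$, Lemma \ref{lem:flow} yields
\[
 \sum_{x\in A_R}u(x)\geq\frac{s(R)}C\,R^{k+2}\exp\Big(-\sqrt{Q(\varphi)\mathcal R}\Big).
\]
Now $\sqrt{Q(\varphi)\mathcal R}\leq\frac1{2\alpha}\omega^{-1}Q(\varphi)+\frac\alpha2\omega\mathcal R$, and \eqref{eq:lower} follows from \eqref{eq:Qbound} and \eqref{eq:Rbound}. The special case \eqref{eq:lower1} follows by \eqref{eq:k}.
\end{proof}

The annuli $A_R$ with $R=4^j$ are disjoint for large $j$, and $\sum_j1/\log4^j=\infty$. By Lemma \ref{lem:dhar}, the set $D$ is therefore critical as soon as
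\begin{equation}\label{eq:enough}
 \sum_{x\in A_R}u(x)\geq\frac1{C\log R}\qquad\text{for all large }R.
\end{equation}

\subsection{Random traps}

\subsubsection*{Proof of the lower bounds in Theorem \ref{thm:random}}
Let $Y$ be the positive normalised eigenfunction belonging to $\lambda$, so that $\langle|\nabla Y|^2\rangle+\langle mY^2\rangle=\lambda$. The sum $S(R)$ has independent terms, and the term belonging to the site $x$ has variance at most $Cs(|x|)|x|^{2-2d}$.

Let $d\geq3$. Then these variances are summable, so $S(R)-\E S(R)$ converges almost surely. The mean is computed from \eqref{eq:px}, \eqref{eq:terms} and \eqref{eq:sums}, which also show that $\E Z(R)$ is bounded. As $Z$ is non-decreasing, we obtain almost surely
\[
 S(R)=\langle mY^2\rangle\log R+b\log\log R+O(1),\qquad Z(R)=O(1).
\]
We apply \eqref{eq:lower} with $\alpha=\sqrt{k^2+\lambda}=k+\gamma$ and find
\begin{equation}\label{eq:randomlower}
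 \sum_{x\in A_R}u(x)\geq C^{-1}R^{2-\gamma}(\log R)^{-b/(2\alpha)}.
\end{equation}

Let $d=2$. The variances are summable after division by $\log^2|x|$, so Kolmogorov's strong law gives $S(R)=(\langle mY^2\rangle+o(1))\log R$ almost surely. Then $Z(R)=o(\log R)$ by \eqref{eq:terms}, and the same choice of $\alpha$ yields $\sum_{A_R}u\geq R^{2-\gamma-o(1)}$.

Since also $u(z_0)>0$, this proves the lower bound in part (a) in all dimensions. If $\lambda<2d$, then $\gamma<2$ and \eqref{eq:enough} holds. If $d\geq3$ and $\lambda=2d$, then $\gamma=2$ and $2\alpha=d+2$, so \eqref{eq:randomlower} implies \eqref{eq:enough} whenever $b\leq d+2$. The almost sure events used here and in Section \ref{sec:upper} do not depend on $z_0$, which completes the proof of the theorem.\qed

\subsection{Gaps}

\subsubsection*{Proof of Theorem \ref{thm:gaps} for $c>c_d$}
We use the blocks of Section \ref{sec:upper}. By \eqref{eq:theta} and $\ell_j/h_j\to\infty$, the convex hull of a block $\Lambda$ can be covered by
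\[
 \big(\theta_dc^{-d}+o(1)\big)\frac{|\Lambda|}{s(|x_\Lambda|)|x_\Lambda|^2}
\]
balls of radius $c\,h(|x_\Lambda|)$. Projecting the centres onto the convex hull preserves the covering. Move each centre to a nearest site of $\Lambda$, and let $D$ be the set of all sites obtained in this way. The last step changes distances by at most $\sqrt d$, so \eqref{eq:gap} holds.

Take $Y\equiv1$. By \eqref{eq:terms}, the traps in $\Lambda$ contribute at most $(\theta_dc^{-d}+o(1))\sum_{x\in\Lambda}|x|^{-d}$ to $\omega S(R)$. Hence
\[
 S(R)\leq\big(\theta_dc^{-d}+o(1)\big)\log R,\qquad Z(R)=o(\log R).
\]
Since $\theta_dc^{-d}<2d$, the right-hand side of \eqref{eq:lower1} tends to infinity. So $D$ is critical.\qed

\subsection{Number of traps}
In this subsection, $Y\equiv1$.

\subsubsection*{Proof of Theorem \ref{thm:number}(a) for $\beta\leq(d+2)/(2d)$}
Write $s=(a^{-1}+g)^{-1}$. Condition \eqref{eq:count3} implies $\sum_{z\in D\setminus\{0\}}|z|^{2-d-\delta}<\infty$. By \eqref{eq:terms}, we have $Z(R)=O(1)$. Partial summation gives
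\[
 S(R)=\frac s\omega\sum_{z\in D_R}|z|^{2-d}+O(1)=\frac{s(d-2)}\omega\int_{R_0}^{3R}\frac{N(r)}{r^{d-1}}\,\mathrm dr+O(1).
\]
Since $s(d-2)\kappa_d/\omega=2d$, it follows from \eqref{eq:count3} that
\[
 S(R)\leq2d\log R+(d+2)\log\log R+O(1).
\]
Now \eqref{eq:lower1} implies \eqref{eq:enough}.\qed

\subsubsection*{Proof of Theorem \ref{thm:number}(b) for $\beta>2$}
Here $\psi\equiv1$ and $\omega=2\pi$. With $t=\log|z|$, Lemma \ref{lem:free}(d) gives $2\pi/\sigma_z=t-\frac12\log t+O(1)$. Therefore
\[
 \frac{\sigma_z}{2\pi}\leq\phi(t):=\frac1t+\frac{\log t}{2t^2}+\frac C{t^2},\qquad\frac{\sigma_zr_z^2}{|z|^2}\leq\frac C{t^2}.
\]
The function $\phi$ is decreasing for large $t$, and \eqref{eq:count2} reads $N(e^t)\leq2t^2-\beta t\log t$. Put $T=\log(3R)$. Partial summation yields
\begin{align*}
 S(R)&\leq\int_1^T\phi(t)\,(4t-\beta\log t-\beta)\,\mathrm dt+O(1)\\
 &=4T-\frac{\beta-2}2\log^2T+O(\log T),
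\end{align*}
and in the same way $Z(R)=O(\log T)$. Since $s(R)\asymp1/T$, we conclude from \eqref{eq:lower1} that
\[
 \sum_{x\in A_R}u(x)\geq\exp\Big(\frac{\beta-2}8\log^2T-C\log T\Big).
\]
The right-hand side tends to infinity, so $D$ is critical.\qed

\section{Conclusion}\label{sec:conclusion}

We have located the transition between critical and non-critical behaviour for the dissipative sandpile on $\Z^d$, $d\geq2$, in terms of the number of traps, the size of the gaps, and the density of random traps. In all three settings it occurs when the traps have the same effect as the potential $2d/|x|^2$, for which $|x|^2$ solves the corresponding Schr\"odinger equation.

Three borderline cases are not decided by our estimates: $\beta=2$ in Theorem \ref{thm:number}(b), $c=c_d$ in Theorem \ref{thm:gaps}, and $d=2$, $\lambda=4$ in Theorem \ref{thm:random}. Nor do we give a geometric test for an arbitrary set which has both many traps and large gaps. Finally, Dhar's formula controls only first moments. It would be interesting to determine the tail of the avalanche size in Theorem \ref{thm:random}, and to see how it depends on $\gamma$.

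\end{document}
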